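\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{thrmA}{Theorem A}
\newtheorem*{thrmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand\Ack{\mathrm{Ack}}
\newcommand\D{\Delta}
\newcommand\emin{e^{\min}}
\newcommand\eps{\varepsilon}
\newcommand\G{\mathcal{G}}
\newcommand\Gsp{\mathcal{G}^{sp}_\infty}
\newcommand\IS[1]{\mathsf{I}\Sigma_{#1}}
\newcommand\Nat{\mathbb{N}}
\newcommand\om{\omega}
\newcommand\s{\sigma}
\newcommand\WO[1]{\mathit{WO}_{#1}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Short proofs of the unprovability results for braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

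\begin{abstract}
Carlucci, Dehornoy and Weiermann found true statements about descending sequences of braids that cannot be proved in~$\IS1$, and they located a sharp threshold between provability and unprovability. We reprove these theorems using a single sequence of integer vectors, with no ordinals, no greedy normal form and no enumeration of braids. We also give a short proof of their result for~$\IS2$.
\end{abstract}

\maketitle

Braids carry a left-invariant linear order, discovered by Dehornoy~\cite{Deh}, under which the positive braids are well-ordered~\cite{Lav, Bur}. Carlucci, Dehornoy and Weiermann~\cite{CDW} showed that, already for the monoid~$B_3^+$ of positive $3$-strand braids, some finite consequences of this fact are out of reach of~$\IS1$, that is, of arithmetic with induction for $\Sigma_1$-formulas only; see also the survey~\cite{Sur}. The purpose of this note is to simplify their proofs.

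Their first result concerns $\G_3$-sequences, in which the $t$th step deletes one crossing from a braid and, as a rule, creates $t$ others.

\begin{propA}
Every $\G_3$-sequence in $B_3^+$ is finite.
\end{propA}

\begin{thrmA}
Proposition~A can be expressed as an arithmetic sentence, and $\IS1$ does not prove this sentence.
\end{thrmA}

Their second result concerns the principle~$\WO f$, which asserts that, for each~$k$, there is a bound on the length of the descending sequences in~$B_3^+$ whose $t$th entry has Garside complexity at most $k+f(t)$.

\begin{propB}
The principle $\WO f$ holds for every $f:\Nat\to\Nat$.
\end{propB}

Let $\Ack$ be the Ackermann function and $\Ack_r$ its $r$th level (see Appendix). Put
\[
f_r(x)=\bigl\lfloor x^{1/\Ack_r^{-1}(x)}\bigr\rfloor
\qquad\text{and}\qquad
f_\om(x)=\bigl\lfloor x^{1/\Ack^{-1}(x)}\bigr\rfloor .
\]

\begin{thrmB}
$(i)$ For every $r\ge0$, the system $\IS1$ proves $\WO{f_r}$.

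$(ii)$ The system $\IS1$ does not prove $\WO{f_\om}$.
\end{thrmB}

In~\cite{CDW}, Theorem~A is obtained by assigning ordinals to braids and comparing with the Hardy hierarchy. Theorem~B is the harder one. Both of its halves rest on an exact formula for the number of braids of bounded complexity below~$(\s_1\s_2\s_1)^k$, which is derived from a recursive enumeration of the divisors of~$(\s_1\s_2\s_1)^\ell$ established in an earlier paper. Part~$(ii)$ also uses a comparison between two normal forms, a logarithmic slowdown of a $\G_3$-sequence, and a separate construction for the first entries of the slowed sequence.

All of this can be avoided, because the two theorems tolerate the loss of any polynomial in~$k$. So we may replace the Garside complexity of a braid by its largest exponent, and then the only sets to be counted are cubes. One induction shows that a certain descending sequence of vectors $v_0,v_1,\dots$ lasts for $\Ack(k)$ steps, which gives Theorem~A. Theorem~B$(i)$ is the pigeonhole principle in a cube. Theorem~B$(ii)$ is obtained by listing the set
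\[
\textstyle\bigcup_s\ \{v_s\}\times\{0,\dots,s\}^{2k}
\]
in decreasing order. The only outside results used for Theorems~A and~B are the textbook facts about~$\IS1$ and~$\Ack$ stated in the Appendix. Even the required properties of the braid order are proved below.

The statements and definitions are those of~\cite{CDW}, and the tools have precedents. Proposition~\ref{P:Order} is due to Burckel~\cite{Bur}, and the calculation in its proof is a condensed form of the one in~\cite[Section~1.3]{CDW}. Lemma~\ref{L:Acyclic} is a special case of Dehornoy's theorem. We prove it with the familiar piecewise linear action of the modular group, lifted to the line; see~\cite{ShW, Nav} for related approaches. That lexicographic descents can have Ackermannian length is classical, see~\cite[Section~6]{FFSS}. Slowing a sequence down by padding goes back to H.\,Friedman, and is used in~\cite{Wei} and in~\cite{CDW} itself. Closest to our proof of Theorem~B are the works of Pelupessy~\cite{Pel} and of Omata and Pelupessy~\cite{OmP} on Ramsey-type statements, where thresholds are derived from the case of constant parameters, hence from cubes of integer vectors. The case distinction in our proof of~B$(i)$ appears in~\cite{OmP}. Our contribution is to show that these elementary means suffice for braids.

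Section~\ref{S:Context} describes the order of~$B_3^+$. Section~\ref{S:Long} contains the proofs of Proposition~A and Theorem~A, and Section~\ref{S:Transition} those of Proposition~B and Theorem~B. Section~\ref{S:Extension}, on which nothing else depends, adapts the argument to the result of~\cite{CDW} about~$\IS2$. The Appendix collects the background from logic.

\section{The braid context}
\label{S:Context}

\subsection{Words and complexity}

The group $B_3$ is $\langle \s_1,\s_2\mid \s_1\s_2\s_1=\s_2\s_1\s_2\rangle$, and $B_3^+$ is the submonoid generated by $\s_1$ and~$\s_2$. Conjugation by $\D=\s_1\s_2\s_1$ exchanges the two generators. All positive words representing a braid~$b$ of~$B_3^+$ have the same length~$|b|$. The \emph{complexity}~$\|b\|$ is the least~$\ell$ such that $bc=\D^\ell$ for some~$c$ in~$B_3^+$. We have
\begin{equation}
\label{E:Norm}
\|b\|\le |b|\le 3\|b\|.
\end{equation}
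Indeed, $bc=\D^\ell$ implies $|b|\le3\ell$. It also implies $\s_ibc=\D^\ell\s_j$ for some~$j$, and this is a left divisor of~$\D^{\ell+1}$, whence $\|\s_ib\|\le\|b\|+1$.

Let $\s_{[i]}$ be $\s_1$ for odd~$i$ and $\s_2$ for even~$i$. A nonempty positive word can be written uniquely as $\s_{[p]}^{e_p}\cdots\s_2^{e_2}\s_1^{e_1}$ with $e_1\ge0$ and $e_2,\dots,e_p\ge1$. We call~$p$ its \emph{breadth} and $(e_p,\dots,e_1)$ its \emph{exponent sequence}, and we put $e_i=0$ for $i>p$. The empty word has breadth~$0$. The breadth exceeds the length by at most one.

\begin{defi}
Put $\emin_1=0$, $\emin_2=1$, and $\emin_i=2$ for $i\ge3$. A positive word of breadth~$p$ is \emph{normal} if $e_i\ge\emin_i$ for all $i<p$.
\end{defi}

Exponent sequences, and vectors $(a_d,\dots,a_1)$ of~$\Nat^d$, are always compared lexicographically: the largest index at which they differ decides. This is a well-order on each~$\Nat^d$. It is also one on exponent sequences, since the breadth cannot increase when the sequence decreases.

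\subsection{The braid order}

\begin{defi}
A word in $\s_1^{\pm1},\s_2^{\pm1}$ is \emph{$\s$-positive} if it contains~$\s_2$ but not~$\s_2^{-1}$, or if it is $\s_1^e$ with $e\ge1$. We write $b<b'$ if $b^{-1}b'$ is represented by a $\s$-positive word.
\end{defi}

A product of $\s$-positive words is $\s$-positive, so $<$ is transitive. The next lemma says that it is irreflexive.

\begin{lemm}
\label{L:Acyclic}
No $\s$-positive word represents the trivial braid.
\end{lemm}

\begin{proof}
For $\s_1^e$, consider the exponent sum. For the other words, we let $B_3$ act on~$\mathbb Q$. Let $\tau(q)=q+2$. Let $\rho$ send each term of the list $\dots,-1,0,2,3,4,6,\dots$ of integers $\not\equiv1\pmod 4$ to the next one, and be affine in between. Then $\rho^3=\tau^2$. So the increasing bijections $s_1=\rho^{-1}\tau$ and $s_2=\tau\rho^{-1}$ satisfy $s_1s_2s_1=\tau=s_2s_1s_2$, and they define an action. As $s_1(0)=0$ and $s_2(0)=1$, a composition of maps $s_1^{\pm1}$ and~$s_2$ in which $s_2$ occurs sends~$0$ to a positive number.
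\end{proof}

\begin{prop}
\label{P:Order}
Each braid of $B_3^+$ is represented by exactly one normal word, and $b<b'$ holds if and only if the normal word of~$b$ has a smaller exponent sequence than that of~$b'$.
\end{prop}

\begin{proof}
A positive word that is not normal has $e_i=1$ for some $i$ with $3\le i<p$. The block of index $i-2$ is then preceded by $xyx^e$, where $x=\s_{[i-1]}$, $y=\s_{[i]}$ and $e=e_{i-1}$. Replace this factor by the equivalent word $y^exy$. This increases~$e_{i-2}$ and preserves $e_1,\dots,e_{i-3}$, so no word can recur when the operation is repeated. The length being constant, we end with a normal word.

Now let $w,w'$ be normal words with exponents $e_i,e'_i$ such that $e_r<e'_r$, and $e_i=e'_i$ for $i>r$. We show that $w^{-1}w'$ is equivalent to a $\s$-positive word. Cancelling a common prefix leaves $u^{-1}v$, with
\[
u=\s_{[r-1]}^{e_{r-1}}\cdots\s_1^{e_1},\qquad
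v=\s_{[r]}^{c_r}\cdots\s_1^{c_1},\qquad
c_r\ge1,\quad c_i\ge\emin_i\ \text{ for } i<r.
\]
For $r=1$ we are done. For $r\ge2$, since $\D$ exchanges the generators, $u^{-1}v$ is the product of
\begin{align*}
u^{-1}\D^{r-2}&=\s_1^{-e_1}\,\D\,\s_1^{-e_2}\,\D\cdots\D\,\s_1^{-e_{r-1}}\\
\text{and}\qquad
\D^{-(r-2)}v&=\s_2^{c_r}\,\D^{-1}\,\s_2^{c_{r-1}}\,\D^{-1}\cdots\D^{-1}\,\s_2^{c_2}\cdot\s_1^{c_1}.
\end{align*}
Substitute $\D=\s_1\s_2\s_1$ in the first line and $\D^{-1}=\s_2^{-1}\s_1^{-1}\s_2^{-1}$ in the second. By the bounds on the~$c_i$, every letter $\s_2^{-1}$ cancels with a neighbouring~$\s_2$. A letter~$\s_2$ remains, in the first line if $r\ge3$ and in the second if $r=2$.

Thus a smaller exponent sequence gives a smaller braid. Any two exponent sequences are comparable and $<$ is transitive and irreflexive, so uniqueness and the converse implication follow.
\end{proof}

In particular, $(B_3^+,<)$ is well-ordered. From now on, the breadth and the exponents of a braid are those of its normal word.

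\section{Long sequences in $B_3^+$}
\label{S:Long}

\subsection{$\G_3$-sequences and their finiteness}

\begin{defi}
Let $b\ne1$ have exponent sequence $(e_p,\dots,e_1)$. Its \emph{critical position} is the least $r<p$ with $e_r>\emin_r$, or $r=p$ if there is none. For $t\ge1$, the braid~$b\{t\}$ is obtained by subtracting~$1$ from~$e_r$ and, if $r\ge2$, adding~$t$ to~$e_{r-1}$. The \emph{$\G_3$-sequence from~$b$} is given by $b_0=b$ and $b_t=b_{t-1}\{t\}$, and it ends if it reaches~$1$.
\end{defi}

\begin{proof}[Proof of Proposition~A]
Each step keeps the word normal and makes its exponent sequence smaller.
\end{proof}

\subsection{Unprovability}

Let $\eps_1,\dots,\eps_d$ be the unit vectors of~$\Nat^d$, and put $\eps_0=0$. For a nonzero vector $a=(a_d,\dots,a_1)$, define
\[
a\{t\}=a-\eps_r+t\eps_{r-1},\qquad\text{where $r$ is least with $a_r>0$.}
\]
For every $a$ in $\Nat^d$, let $\beta(a)$ be the nontrivial braid with exponent sequence
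\[
(1,\ a_d+\emin_d,\ \dots,\ a_1+\emin_1).
\]
The map $\beta:\Nat^d\to B_3^+$ is increasing by Proposition~\ref{P:Order}. For $a\ne0$, the critical position of~$\beta(a)$ is the above index~$r$. This and~\eqref{E:Norm} give
\begin{equation}
\label{E:Beta}
\beta(a)\{t\}=\beta(a\{t\})\ \text{ for } a\ne0,
\qquad\qquad
\|\beta(a)\|\le d\,(\max a+2).
\end{equation}

\begin{lemm}
\label{L:Long}
For $k\ge1$, define vectors in $\Nat^{k+1}$ by $v_0=\eps_{k+1}+k\eps_1$ and $v_s=v_{s-1}\{s\}$, stopping at~$0$. Then the sequence $(v_s)$ is descending, it satisfies $\max v_s\le k+s$, and it is defined for all $s\le\Ack(k)$.
\end{lemm}

\begin{proof}
Step~$s$ lowers one coordinate and, at most, changes the next one from~$0$ to~$s$. This gives the first two assertions. For the third, we prove by induction on $r\le k$:
\begin{quote}
if $v_s=u+\eps_{r+1}$, where $u\in\Nat^{k+1}$ and $u_i=0$ for $i\le r$, then $v_{s'}=u$ for some $s'\ge\Ack_r(s)$.
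\end{quote}
For $r=0$, take $s'=s+1$. For $r\ge1$, we have $v_{s+1}=u+(s+1)\eps_r$. Applied $s+1$ times, the induction hypothesis removes these copies of~$\eps_r$ one by one. As $\Ack_{r-1}$ is increasing, $u$ is reached at a time
\[
s'\ge\Ack_{r-1}^{\,s+1}(s+1)\ge\Ack_{r-1}^{\,s+1}(1)=\Ack_r(s),
\]
where the superscript denotes iteration. Finally, $v_k=\eps_{k+1}$, so $0$ is reached no earlier than $\Ack_k(k)=\Ack(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Proposition~A is the $\Pi_2$-sentence $\forall b\,\exists t\,(b\{1\}\cdots\{t\}=1)$; see the Appendix for the coding. If $\IS1$ proved it, then, by Parsons' theorem, the length of the $\G_3$-sequence from $\beta(\eps_{k+1}+k\eps_1)$ would be bounded by a primitive recursive function of~$k$. But, by~\eqref{E:Beta} and Lemma~\ref{L:Long}, this sequence begins with $\beta(v_0),\dots,\beta(v_{\Ack(k)})$.
\end{proof}

\section{The phase transition}
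\label{S:Transition}

\subsection{The well-order principles}

\begin{defi}
A sequence $(b_0,\dots,b_m)$ in $B_3^+$ is \emph{$(k,f)$-simple} if $\|b_t\|\le k+f(t)$ for all $t\le m$. The principle~$\WO f$ states that, for every~$k$, there is an~$m$ such that no descending sequence $(b_0,\dots,b_m)$ is $(k,f)$-simple.
\end{defi}

\begin{proof}[Proof of Proposition~B]
We argue as in~\cite{CDW}. The $(k,f)$-simple descending sequences form a tree, which is finitely branching by~\eqref{E:Norm} and has no infinite branch by Proposition~\ref{P:Order}. By K\"onig's lemma, it is finite.
\end{proof}

\subsection{Below the threshold}

\begin{proof}[Proof of Theorem~B$(i)$]
Fix~$r$ and work in~$\IS1$, where $\Ack_r$ is total and increasing. Given~$k$, put
\[
d=3k+1,\qquad n=\Ack_r(d)+6^d,\qquad m=n^{d+1}.
\]
Then $f_r(t)\le n$ for all $t\le m$. Indeed, if $t\le\Ack_r(d)$, then $f_r(t)\le t\le n$. Otherwise $\Ack_r^{-1}(t)\ge d+1$, and $f_r(t)\le m^{1/(d+1)}=n$.

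Suppose that $(b_0,\dots,b_m)$ is descending and $(k,f_r)$-simple. As $f_r(0)=0$, we have $|b_0|\le3k$ by~\eqref{E:Norm}. So $b_0$ has breadth at most~$d$, and so does every~$b_t$, by Proposition~\ref{P:Order}. Each exponent of~$b_t$ is at most $|b_t|\le3(k+n)<6n$. Hence our $m+1$ distinct braids have at most $(6n)^d\le m$ exponent sequences, a contradiction.
\end{proof}

\subsection{At the threshold}

\begin{proof}[Proof of Theorem~B$(ii)$]
Let $k\ge1$ and $d=3k+1$. With $v_s$ as in Lemma~\ref{L:Long}, let $x_0>x_1>\cdots$ be the decreasing enumeration of the set
\[
\bigcup_{s\le\Ack(k)}\{v_s\}\times\{0,\dots,s\}^{2k}\ \subseteq\ \Nat^d,
\]
which has more than $\Ack(k)$ elements. Let $t\le\Ack(k)$, and suppose that $x_t$ lies in the cube of index~$s$. If $s\ge1$, the whole cube of index $s-1$ comes before~$x_t$, so $t\ge s^{2k}$; this also holds for $s=0$. As $\Ack^{-1}(t)\le k$, we get $s^2\le\lfloor t^{1/k}\rfloor\le f_\om(t)$. Now \eqref{E:Beta} gives
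\[
\|\beta(x_t)\|\le d(k+s+2)\le d^2+ds\le 2d^2+s^2\le 2d^2+f_\om(t).
\]
So $(\beta(x_0),\dots,\beta(x_{\Ack(k)}))$ is descending and $(2d^2,f_\om)$-simple.

If $\IS1$ proved~$\WO{f_\om}$, Parsons' theorem would provide a primitive recursive function~$g$ giving a suitable~$m$ for each value of the parameter. We would then have $g(2(3k+1)^2)>\Ack(k)$ for all $k\ge1$, which is impossible.
\end{proof}

\section{Extension to more strands}
\label{S:Extension}

We finally treat the analogue of Theorem~A for~$\IS2$. As in~\cite{CDW}, ordinals are used here. The order of $n$-strand braids and their splittings are not needed.

\subsection{Special braids}

The group~$B_n$ has generators $\s_1,\dots,\s_{n-1}$, with $\s_i\s_j=\s_j\s_i$ for $|i-j|\ge2$ and $\s_i\s_j\s_i=\s_j\s_i\s_j$ for $|i-j|=1$. By Garside's theorem~\cite{Gar}, two positive words for the same braid are connected by these relations through positive words. Let $\phi_n$ be the automorphism $\s_i\mapsto\s_{n-i}$. For $n\ge3$ and $b,b_1,\dots,b_p$ in~$B_{n-1}^+$, put
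\begin{gather*}
\widetilde\phi_nb=\s_1\s_2^2\cdots\s_{n-2}^2\s_{n-1}\cdot\phi_nb\cdot\s_{n-1}\s_{n-2}^2\cdots\s_2^2\s_1,\\
\langle b_p,\dots,b_1\rangle_n=\cdots\,\widetilde\phi_nb_4\cdot b_3\cdot\widetilde\phi_nb_2\cdot b_1\qquad\text{($p$ factors)}.
\end{gather*}
The \emph{$2$-special} braids are the $\s_1^e$ with $e\ge0$. For $n\ge3$, the \emph{$n$-special} braids are~$1$ and the braids $\langle b_p,\dots,b_1\rangle_n$ whose entries are $(n-1)$-special, with $b_p\ne1$.

As observed in~\cite{CDW}, such a braid determines its entries. Indeed, by induction, its defining word begins and ends with~$\s_1$, the indices of adjacent letters differ by at most one, and every inner letter has a neighbour equal to it. No relation applies, so this is the only positive word for the braid. The factors $\widetilde\phi_nb_{2i}$, deprived of their two outer letters, are its maximal $\s_1$-free factors containing~$\s_{n-1}$, and this locates all entries.

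\begin{defi}
For $t\ge1$, put $\theta_{2,t}=\s_1^t$ and, for $n\ge3$, put $\theta_{n,t}=\langle\s_1,1,\dots,1\rangle_n$, with $t$ entries. For $e\ge1$, put $\s_1^e\{t\}^{sp}=\s_1^{e-1}$. For a special braid $b=\langle b_p,\dots,b_1\rangle_n$, let $r$ be least with $b_r\ne1$. Then $b\{t\}^{sp}$ is obtained as follows: replace~$b_r$ by $b'_r=b_r\{t\}^{sp}$; if $r\ge2$ and $b_r=b'_r\s_1$, also replace~$b_{r-1}$ by~$\theta_{n-1,t}$; drop the leftmost entry if it has become trivial. The \emph{$\Gsp$-sequence from~$b$} applies $\{1\}^{sp},\{2\}^{sp},\dots$ in turn, and it ends if it reaches~$1$.
\end{defi}

\subsection{Finiteness and unprovability}

Attach to each $n$-special braid~$b$ a finite multiset~$M(b)$ of ordinals below~$\om^{n-2}$. Let $M(\s_1^e)$ consist of $e$ copies of~$0$, and let $M(\langle b_p,\dots,b_1\rangle_n)$ consist of the ordinals $\om^{n-3}(i-1)+\gamma$ with $1\le i\le p$ and $\gamma\in M(b_i)$. By induction on~$n$, the map~$M$ is injective, and $b\s_1$ is special, with $M(b\s_1)=M(b)\uplus\{0\}$.

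\begin{lemm}
\label{L:Multi}
Let $b\ne1$ be special and let $\alpha=\min M(b)$. Then $M(b\{t\}^{sp})$ is obtained from~$M(b)$ by deleting one copy of~$\alpha$ and inserting nothing if $\alpha=0$, $t$~copies of~$\alpha-1$ if $\alpha$ is a successor, and one copy of~$\alpha[t-1]$ if $\alpha$ is a limit.
\end{lemm}

\begin{proof}
We use induction on~$n$, the case $n=2$ being clear. For $n\ge3$, we have $\alpha=\om^{n-3}(r-1)+\gamma$ with $\gamma=\min M(b_r)$. By the induction hypothesis and the above properties of~$M$, the equality $b_r=b'_r\s_1$ holds exactly when $\gamma=0$. So, if $r=1$ or $\gamma\ne0$, only~$b_r$ changes, and the induction hypothesis gives the result. Otherwise, $M(b_r)$ loses one copy of~$0$, and $\theta_{n-1,t}$ appears in position~$r-1$. It contributes $t$ copies of $r-2=\alpha-1$ if $n=3$, and one copy of $\om^{n-3}(r-2)+\om^{n-4}(t-1)=\alpha[t-1]$ if $n\ge4$.
\end{proof}

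\begin{thrm}
Every $\Gsp$-sequence is finite, and $\IS2$ does not prove this.
\end{thrm}

\begin{proof}
Let $M_s$ be the multiset reached after $s$ steps. We prove by induction on~$\alpha$ that, if $M_s=U\uplus\{\alpha\}$ with $\alpha=\min M_s$, then $M_{s'}=U$ for some $s'\ge F_\alpha(s)$. For $\alpha=0$, take $s'=s+1$. Otherwise, Lemma~\ref{L:Multi} and the induction hypothesis give an~$s'$ with
\[
s'\ge F_{\alpha-1}^{\,s+1}(s+1)\qquad\text{or}\qquad s'\ge F_{\alpha[s]}(s+1),
\]
according as $\alpha$ is a successor or a limit. Both bounds are at least~$F_\alpha(s)$.

Applying this to the elements of~$M_0$ in increasing order shows that the sequence is finite. For the initial braid $\langle\s_1,\s_1^k\rangle_{k+3}$, we have $M_k=\{\om^k\}$, so the number of steps is at least $F_{\om^k}(k)=F_{\om^\om}(k)$. Now code special braids by their words. The step is then primitive recursive and finiteness is a $\Pi_2$-sentence. A proof of it in~$\IS2$ would make the above number of steps a provably total function of~$k$, whereas $F_{\om^\om}$ eventually dominates all such functions.
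\end{proof}

\section*{Appendix: Background from logic}

\subsection*{Fast-growing functions}

The levels of the Ackermann function are given by $\Ack_0(x)=x+1$ and, for $r\ge1$, by $\Ack_r(0)=\Ack_{r-1}(1)$ and $\Ack_r(x+1)=\Ack_{r-1}(\Ack_r(x))$. Thus $\Ack_r(x)=\Ack_{r-1}^{\,x+1}(1)$. Each~$\Ack_r$ is increasing and primitive recursive. The function $\Ack(x)=\Ack_x(x)$ is increasing, has a primitive recursive graph, and eventually dominates every primitive recursive function.

For increasing~$g$, we let $g^{-1}(x)$ be the least $y\ge1$ with $x\le g(y)$. The condition $y\ge1$ only serves to avoid roots of order~$0$. Any other convention for these changes finitely many values of $f_r$ or~$f_\om$, and the parameter~$k$ of~$\WO f$ absorbs such a change.

The system~$\IS1$ proves that each primitive recursive function is total, and it proves induction for primitive recursive properties. Conversely, \emph{Parsons' theorem}~\cite{Par} says that, if $R$ is primitive recursive and $\IS1$ proves $\forall x\,\exists y\,R(x,y)$, then $R(x,g(x))$ holds for all~$x$, for some primitive recursive~$g$. See~\cite{HaP, FaW} for these facts.

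The following is needed in Section~\ref{S:Extension} only. For a limit ordinal $\lambda=\gamma+\om^{j+1}<\om^\om$, where $\om^{j+1}$ is the last term of the Cantor normal form, put $\lambda[x]=\gamma+\om^jx$. Put also $\om^\om[x]=\om^x$. The fast-growing hierarchy is given by $F_0(x)=x+1$, $F_{\alpha+1}(x)=F_\alpha^{\,x+1}(x)$ and $F_\lambda(x)=F_{\lambda[x]}(x)$. Each~$F_\alpha$ is increasing~\cite{KeS}, and $F_{\om^\om}$ eventually dominates every function that is provably total in~$\IS2$, see~\cite{FaW}.

\subsection*{Coding braids}

Words are coded by integers, and an equality of braids is witnessed by a finite chain of applications of the group relations. The proofs of Section~\ref{S:Context} consist of primitive recursive operations on words and rational numbers, verified by induction on the length of a word or of a chain. For instance, normalizing a positive word of length~$\ell$ takes at most~$2^\ell$ replacements. So $\IS1$ proves~\eqref{E:Norm} and Proposition~\ref{P:Order}, and inside~$\IS1$ we may identify $(B_3^+,<)$ with the set of normal words ordered by their exponent sequences.

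The order and the map $(b,t)\mapsto b\{t\}$ are then primitive recursive. So is~$\|b\|$, since only exponents $\ell\le|b|$ and cofactors of length $3\ell-|b|$ need to be tried. So are $f_r$ and~$f_\om$. By~\eqref{E:Norm}, the quantifier over sequences in $\WO{f_r}$ and~$\WO{f_\om}$ has a primitive recursive bound. Hence these principles and Proposition~A all have the form $\forall x\,\exists y\,R(x,y)$ with $R$ primitive recursive, as Parsons' theorem requires.

\end{document}
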